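\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\B{{\mathcal B}}
\def\x{{\mathbf x}}
\def\ii{{\mathrm i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{Hierarchical exponential bases for arbitrary partitions of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every partition of $[0,1]$ into intervals $I_1,\ldots,I_n$ there is a partition of $\Z$ into $\Lambda_1,\ldots,\Lambda_n$ such that, for every $J\subseteq\{1,\ldots,n\}$, the exponentials with frequencies in $\bigcup_{j\in J}\Lambda_j$ are a Riesz basis for $L^2(\bigcup_{j\in J}I_j)$. This was conjectured by Caragea and Lee. More generally, one may prescribe for each $J$ any finite list of finite unions of intervals in $[0,1]$ of measure $\sum_{j\in J}|I_j|$, and obtain a Riesz basis on all of them. The case of single intervals is a theorem of Pfander, Revay and Walnut. For infinite partitions, their theorem extends to any countable family of index sets $J$, but never to all index sets.
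\end{abstract}

\section{Introduction and main results}

For $\Lambda\subseteq\R$ let $\E(\Lambda)=\{e^{2\pi\ii\lambda(\cdot)}\}_{\lambda\in\Lambda}$. Sorting the integers by their residues modulo $4$ divides the Fourier basis $\E(\Z)$ of $L^2[0,1]$ into orthogonal bases $\E(4\Z+j)$ of the spaces $L^2[\frac j4,\frac{j+1}4]$. These pieces cannot be recombined freely. The classes $4\Z$ and $4\Z+2$ together produce only functions of period $\frac12$, so they give no basis on $[0,\frac14]\cup[\frac12,\frac34]$. We show that a better division of the integers always exists, whatever the endpoints are.

For an index set $J$ we write $\Lambda_J=\bigcup_{j\in J}\Lambda_j$ and $b_J=\sum_{j\in J}b_j$.

\begin{theorem}\label{thm:hier}
Let the intervals $I_1,\ldots,I_n$ partition $[0,1]$. There is a partition $\Lambda_1,\ldots,\Lambda_n$ of $\Z$ such that $\E(\Lambda_J)$ is a Riesz basis for $L^2\big(\bigcup_{j\in J}I_j\big)$ for every $J\subseteq\{1,\ldots,n\}$.
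\end{theorem}

This is Conjecture~$1'$ of Caragea and Lee \cite{CL22}. It follows from our main result, in which the domains need not be related to one another except through their measures.

\begin{theorem}\label{thm:main}
Let $b_1,\ldots,b_n>0$ have sum $1$. For $\nu=1,\ldots,N$ let $J_\nu\subseteq\{1,\ldots,n\}$, and let $S_\nu\subseteq[0,1]$ be a finite union of intervals with $|S_\nu|=b_{J_\nu}$. There is a partition $\Lambda_1,\ldots,\Lambda_n$ of $\Z$ such that $\E(\Lambda_{J_\nu})$ is a Riesz basis for $L^2(S_\nu)$ for every $\nu$.
\end{theorem}

The same index set may occur many times. The pairs $(J,\bigcup_{j\in J}I_j)$ give Theorem~\ref{thm:hier}, and the pairs $(J,[0,b_J])$ give the main theorem of Pfander, Revay and Walnut \cite{PRW}. One partition of $\Z$ can do both, and it can even satisfy Theorem~\ref{thm:hier} for all $n!$ orders in which the intervals can be laid down. If $\Lambda_j$ is to have density $b_j$, then the hypothesis $|S_\nu|=b_{J_\nu}$ is necessary by Landau's theorem \cite{Lan}. So density is the only obstruction to finitely many such requirements. For $n=2$ we obtain the following.

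\begin{corollary}\label{cor:common}
If $S_1,\ldots,S_N\subseteq[0,1]$ are finite unions of intervals of the same measure, then there is one set $\Lambda\subseteq\Z$ such that $\E(\Lambda)$ is a Riesz basis for each of the spaces $L^2(S_\nu)$.
\end{corollary}

For infinite partitions there is a positive and a negative statement. We give the set of all $J\subseteq\N$ the topology of $\{0,1\}^\N$.

\begin{theorem}\label{thm:countable}
Let $b_1,b_2,\ldots>0$ have sum $1$.
\begin{itemize}
\item[\rm(a)] For every countable family $\mathcal J$ of subsets of $\N$ there is a partition $\Lambda_1,\Lambda_2,\ldots$ of $\Z$ such that $\E(\Lambda_J)$ is a Riesz basis for $L^2[0,b_J]$ for all $J\in\mathcal J$.
\item[\rm(b)] For any pairwise disjoint $\Lambda_1,\Lambda_2,\ldots\subseteq\Z$, the $J$ for which $\E(\Lambda_J)$ is a Riesz basis for $L^2[0,b_J]$ form a meager set. The same holds with $\bigcup_{j\in J}S_j$ in place of $[0,b_J]$, for any disjoint measurable sets $S_j\subseteq[0,1]$ with $|S_j|=b_j$.
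\end{itemize}
\end{theorem}

In (a) one may take all finite and all cofinite sets, while by (b) and Baire's theorem one can never take all sets. We do not know whether Theorem~\ref{thm:main} holds for countably many pairs $(J_\nu,S_\nu)$, and our proof gives no explicit Riesz bounds.

Section~\ref{sec:related} reviews earlier work. The proof of Theorem~\ref{thm:main} has three parts. In Section~\ref{sec:tools} we show that a solution for one set of endpoints yields a solution for its preimages under multiplication by a prime. It therefore suffices to solve the problem on \emph{some} open subset of the rational affine space that the endpoints determine. In Section~\ref{sec:rational} we solve it at rational points by periodic sets. We then move the endpoints slightly and transfer sparse sets of integers between the $\Lambda_j$. The operators that govern such a change are introduced in Section~\ref{sec:model} and inverted in Section~\ref{sec:scales} by induction on the number of scales present. This produces the open set in Section~\ref{sec:move}. Section~\ref{sec:proof} completes the proofs, and Section~\ref{sec:sampling} translates the result to sampling.

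\section{Related work}\label{sec:related}

Seip \cite{Seip} constructed Riesz bases of exponentials for unions of two intervals. Kozma and Nitzan \cite{KN} did so, with integer frequencies, for every finite union of intervals in $[0,1]$; this is the case $N=1$ of Corollary~\ref{cor:common}. Bases that serve several domains at once are known under arithmetic conditions on the domains, through the work of Kozma and Lev \cite{KL} and Grepstad and Lev \cite{GL} on quasicrystals and bounded remainder sets.

The two results closest to ours are the following.

\begin{theorem}[Pfander, Revay and Walnut \cite{PRW}]\label{thm:PRW}
Given $b_1,\ldots,b_n>0$ with sum $1$, one can partition $\Z$ into $\Lambda_1,\ldots,\Lambda_n$ so that each $\E(\Lambda_J)$ is a Riesz basis on every interval of length $b_J$.
\end{theorem}

This yields Theorem~\ref{thm:hier} for sets $J$ of consecutive indices. For infinitely many $b_j$, the same paper treats all $J$ with at most a fixed number of elements, using disjoint sets that need not cover $\Z$. Theorem~\ref{thm:countable}(a) removes both restrictions.

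\begin{theorem}[Caragea and Lee \cite{CL22}]\label{thm:CL}
Let $I_1,\ldots,I_n\subseteq[0,1]$ be disjoint intervals whose $2n$ endpoints, together with $1$, are linearly independent over $\Q$. There are disjoint $\Lambda_1,\ldots,\Lambda_n\subseteq\Z$ such that each $\E(\Lambda_J)$ is a Riesz basis for $L^2(\bigcup_{j\in J}I_j)$.
\end{theorem}

The hypothesis excludes adjacent intervals, and hence partitions. The proof combines the key lemma of \cite{KN} with theorems of Chebotar\"ev and Vinogradov. We borrow this combination in Lemma~\ref{lem:transfer} and Section~\ref{sec:proof}.

To our knowledge Theorem~\ref{thm:hier} was open even for rational endpoints. That case has been linked to conjectures on principal minors of Fourier matrices \cite{LPW,CL24,CLMP}. We do not settle those conjectures; we avoid them by letting the period grow.

Some restriction on the domains is needed, since Kozma, Nitzan and Olevskii \cite{KNO} found a countable union of intervals with no exponential Riesz basis. Adapting a method of Ortega-Cerd\`a \cite{OC}, Lee \cite{Lee} recently proved the same for every set $\bigcup_k[t_{2k+1},t_{2k})$ with $t_k$ strictly decreasing to $0$. His theorem already rules out an infinite version of Theorem~\ref{thm:hier} for such endpoints. It does not apply to the first claim of Theorem~\ref{thm:countable}(b), where every domain is an interval. Our proof ends with the contradiction from nested projections used in \cite{OC,Lee}.

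\section{Three tools}\label{sec:tools}

We write $e(x)=e^{2\pi\ii x}$, $\T=\R/\Z$ and $\Z_Q=\Z/Q\Z$. The indicator function of $A$ is $\chi_A$, and $\triangle$ denotes symmetric difference. The empty matrix counts as invertible.

\begin{definition}
The system $\E(\Lambda)$ is a \emph{Riesz basis} for $L^2(S)$, and $\Lambda$ is a \emph{Riesz spectrum} for $S$, if $c\mapsto\sum_\lambda c_\lambda e(\lambda\,\cdot)$ is an isomorphism of $\ell^2(\Lambda)$ onto $L^2(S)$.
\end{definition}

Translating $S$ does not affect this property. For $\Lambda\subseteq\Z$ we regard $S$ as a subset of $\T$, and the property holds if and only if
\begin{equation}\label{eq:data}
f\longmapsto\big(f|_S,\ \widehat f\,|_{\Z\setminus\Lambda}\big)
\quad\text{is a bijection of $L^2(\T)$ onto $L^2(S)\oplus\ell^2(\Z\setminus\Lambda)$.}
\end{equation}

\subsection{Minors of Fourier matrices}

Let $F_Q=(e(kr/Q))_{k,r\in\Z_Q}$, and let $F_Q[K,R]$ be its submatrix with rows in $K$ and columns in $R$. For $f\in L^2(\T)$ and $t\in[0,1)$ put
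\begin{equation}\label{eq:XY}
X_k(t)=f\Big(\frac{k+t}Q\Big),\qquad
Y_r(t)=\sum_{\lambda\in r+Q\Z}\widehat f(\lambda)\,e\Big(\frac{\lambda t}Q\Big),
\qquad\text{so that}\quad X(t)=F_QY(t).
\end{equation}
Both $f\mapsto X$ and $f\mapsto Y$ are isomorphisms onto $L^2([0,1);\C^Q)$.

\begin{theorem}[Chebotar\"ev, see \cite{Fre}]\label{thm:cheb}
If $p$ is prime, every square submatrix of $F_p$ is invertible.
\end{theorem}

We also need a relative version. It is proved in the appendix by Frenkel's method \cite{Fre}; related results for principal minors appear in \cite{CLMP}.

\begin{lemma}\label{lem:lift}
Let $F_Q[K,R]$ be invertible. The following holds for all sufficiently large primes $p\equiv1\pmod Q$ and all integers $m\ge0$. If, for each $k\in\Z_Q$, the sets $K^*,R^*\subseteq\Z_{pQ}$ have respectively $m+\chi_K(k)$ and $m+\chi_R(k)$ elements congruent to $k$ modulo $Q$, then $F_{pQ}[K^*,R^*]$ is invertible.
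\end{lemma}

\subsection{Independent transversals}

\begin{theorem}[Rado \cite{Rado}]\label{thm:rado}
Let $W_1,\ldots,W_Q$ be finite families of vectors in a vector space and let $n_1,\ldots,n_Q\ge0$ be integers. Suppose that $\dim\operatorname{span}\bigcup_{r\in T}W_r\ge\sum_{r\in T}n_r$ for every $T\subseteq\{1,\ldots,Q\}$. Then one can select $n_r$ members of each $W_r$ so that the selected vectors are linearly independent.
\end{theorem}

The usual statement has $n_r=1$. This one follows by listing $W_r$ exactly $n_r$ times.

\subsection{Equidistribution along the primes}

\begin{theorem}[Vinogradov]\label{thm:vino}
If $1,\xi_1,\ldots,\xi_m$ are linearly independent over $\Q$ and $q\in\N$, then the points $p\xi$, with $p\equiv1\pmod q$ prime, are dense in $\T^m$.
\end{theorem}

Indeed, $\sum_{p\le x}e(p\theta)=o(x/\log x)$ for irrational $\theta$ \cite{Vin}. Applying this to the numbers $\theta+j/q$ gives the same bound for the sum over $p\equiv1\pmod q$. The prime number theorem for progressions and Weyl's criterion then give the statement.

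\subsection{Transferring solutions by a prime}

In Theorem~\ref{thm:main} we may discard the pairs with $J_\nu=\emptyset$ or $J_\nu=\{1,\ldots,n\}$. Up to a null set, each remaining $S=S_\nu$ has the form
\begin{equation}\label{eq:arcs}
S=\bigcup_{\mu=1}^{L}[x_\mu,y_\mu)\pmod 1,\qquad x_1<y_1<x_2<\cdots<y_L<x_1+1,
\end{equation}
where $L=L_\nu\ge1$. We fix $n$, the sets $J_\nu$ and the numbers $L_\nu$. A \emph{configuration} is a real vector $\x$ listing numbers $b_j>0$ and, for each $\nu$, endpoints as in \eqref{eq:arcs}, subject to
\begin{equation}\label{eq:linear}
\sum_jb_j=1,\qquad \sum_\mu(y_\mu-x_\mu)=b_{J_\nu}\quad\text{for each }\nu.
\end{equation}
It is \emph{solvable} if the conclusion of Theorem~\ref{thm:main} holds for it. The next lemma is a variant of \cite[Lemma~2]{KN}, in the form for primes given in \cite{CL22}.

\begin{lemma}\label{lem:transfer}
Let $\x,\x'$ be configurations and $p$ a prime such that $p\x-\x'$ has integer entries. If $\x'$ is solvable, so is $\x$.
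\end{lemma}

\begin{proof}
The integers $m_j=pb_j-b_j'$ exceed $-1$ and have sum $p-1$. Partition $\{1,\ldots,p-1\}$ into sets $R_j$ of size $m_j$. If $(\Lambda_j')$ solves $\x'$, then the sets $\Lambda_j=p\Lambda_j'\cup(R_j+p\Z)$ partition $\Z$.

Fix a pair $(J,S)$ of $\x$, with counterpart $(J,S')$, and put $R=\bigcup_{j\in J}R_j$ and $K(t)=\{k\in\Z_p:(k+t)/p\in S\}$. The interval $[px_\mu,py_\mu)$ winds around $\T$ a whole number of times and covers $[x'_\mu,y'_\mu)$ once more. Hence
\[
|K(t)|=p|S|-|S'|+\chi_{S'}(t)=|R|+\chi_{S'}(t).
\]
Use \eqref{eq:XY} with $Q=p$. A function $f$ has spectrum in $\Lambda_J$ exactly when $Y_r=0$ for $r\notin R\cup\{0\}$ and $Y_0$ has spectrum in $\Lambda'_J$. Prescribing $f|_S$ means prescribing $X_k(t)$ for $k\in K(t)$. For $t\in S'$, by Theorem~\ref{thm:cheb}, this is the same as prescribing $Y_r(t)$ for $r\in R\cup\{0\}$. Exactly one $Y_0$ with spectrum in $\Lambda'_J$ has the prescribed values on $S'$. For $t\notin S'$ the matrix $F_p[K(t),R]$ is invertible, so there is then exactly one choice of the $Y_r(t)$, $r\in R$. Only finitely many matrices occur, so these functions are in $L^2$. Thus the bounded synthesis map $\ell^2(\Lambda_J)\to L^2(S)$ is bijective.
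\end{proof}

\section{Rational endpoints}\label{sec:rational}

For rational data, a periodic solution amounts to finitely many nonzero minors of a Fourier matrix. We shall need a few additional minors, in which endpoints are added or removed.

Fix a finite set of \emph{colors} $c$ with rational weights $b_c\ge0$ of sum $1$. A \emph{demand} is a triple $(S,B,C)$, where $S$ is as in \eqref{eq:arcs} with rational endpoints, $B\subseteq\T$ is a set of endpoints of $S$, and $C$ is a set of colors of total weight $|S|$. Let $s(S)$ be the number of rotations of $\T$ that map $S$ onto itself. These rotations permute the left endpoints freely. So $s(S)$ divides $L$, and it divides every common denominator of the endpoints.

Let $Q$ be a common denominator of the weights and the endpoints. Given a coloring of $\Z_Q$ and a demand, put
\[
K=\{k\in\Z_Q:k/Q\in S\triangle B\},\qquad R=\{r\in\Z_Q:\text{the color of $r$ is in }C\}.
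\]
The coloring \emph{meets} the demand if $F_Q[K,R]$ is invertible. It is \emph{balanced} for the demand if $|K|=|R|$ and $R$ has equally many elements in each residue class modulo $s(S)$.

\begin{theorem}\label{thm:coloring}
Suppose that a coloring of $\Z_Q$ is balanced for finitely many demands. Then, for some multiple $Q^*$ of $Q$, there is a coloring of $\Z_{Q^*}$ that meets all of them and uses each color of weight zero as many times as the given coloring does.
\end{theorem}

\begin{proof}
Let $p\equiv1\pmod Q$ be prime. Call a coloring of $\Z_{pQ}$ a \emph{lift} if, for each $r\in\Z_Q$, the $p$ elements congruent to $r$ use each color $c$ exactly $(p-1)b_c$ times, and the color of $r$ once more. Lifting does not change how often a color of weight zero is used.

Fix a demand, let $m=(p-1)|S|$, and let $K^*,R^*\subseteq\Z_{pQ}$ be its two sets for a lift. Then $R^*$ has $m+\chi_R(r)$ elements congruent to $r$. Likewise, $K^*$ has $m+\chi_K(k)$ elements congruent to $k$. Indeed, an arc $[x,y)$ of $S$ contributes to $K^*$ the integers in $[pQx+\chi_B(x),\,pQy+\chi_B(y))$. Compared with its contribution to $K$, this run starts at the same residue modulo $Q$ and is longer by $(p-1)(y-x)$ full periods. So all lifts are balanced. By Lemma~\ref{lem:lift}, if $p$ is large, every lift still meets the demands that were met before.

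It therefore suffices to show that, for $p>Q^2$, any one demand is met by some lift. We can then treat the demands one after another, with a new prime each time. Any set $R^*$ with $m+\chi_R(r)$ elements in each class $r$ comes from a lift, and has the same size as $K^*$. By Theorem~\ref{thm:rado}, it is enough to prove
\begin{equation}\label{eq:rado}
\rank F_{pQ}[K^*,T^*]\ge m|T|+|R\cap T|\qquad(T\subseteq\Z_Q),
\end{equation}
where $T^*$ is the preimage of $T$ in $\Z_{pQ}$.

A function $g$ on $\Z_{pQ}$ has spectrum in $T^*$ if and only if each of the functions $k\mapsto g(j+pk)$ on $\Z_Q$, $0\le j<p$, has spectrum in $T$. (One implication is immediate, and the dimensions agree.) Let $K^0=\{k:k/Q\in S\}$. For $j\ne0$ we have $j+pk\in K^*$ exactly when $k\in K^0$, and for $j=0$ exactly when $k\in K$. Hence
\begin{equation}\label{eq:ranksum}
\rank F_{pQ}[K^*,T^*]=(p-1)\rank F_Q[K^0,T]+\rank F_Q[K,T].
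\end{equation}
For any $A\subseteq\Z_Q$, the singular values of $Q^{-1/2}F_Q[A,T]$ are at most $1$ and their squares have sum $|A||T|/Q$. Therefore
\begin{equation}\label{eq:trace}
\rank F_Q[A,T]\ge|A||T|/Q.
\end{equation}
Note that $|K^0|=Q|S|$. If \eqref{eq:trace} is strict for $A=K^0$, its two sides differ by at least $1/Q$. Then \eqref{eq:ranksum} is at least $m|T|+Q$, which gives \eqref{eq:rado}.

If equality holds, all the singular values are $0$ or $1$. Then multiplication by $\chi_{K^0}$ commutes with the orthogonal projection onto the functions with spectrum in $T$. So $T$ is invariant under the subgroup generated by the spectrum of $\chi_{K^0}$. This subgroup is the annihilator of the group of translations preserving $K^0$, that is, it is $s(S)\Z_Q$. As the coloring is balanced, $|R\cap T|=|R||T|/Q=|K||T|/Q$. Now \eqref{eq:rado} follows from \eqref{eq:ranksum} and \eqref{eq:trace}.
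\end{proof}

\section{Model operators}\label{sec:model}

Suppose that some frequencies and intervals are added to a Riesz spectrum and its domain, while others are removed. We shall see in Section~\ref{sec:move} that the outcome is decided by an operator of the following kind.

Let $\I$ be a finite set, partitioned into $\I^+$ and $\I^-$. For $\alpha\in\I$ let $A_\alpha$ be a bounded half-open interval, and let $\Gamma_\alpha\subseteq\R$. We assume that the family $\Gamma=(\Gamma_\alpha)$ is \emph{$\sigma$-separated} for some $\sigma>0$: the sets are disjoint, and distinct points of their union are at least $\sigma$ apart. A \emph{symbol} is a step function $M\colon\R\to\C^{\I\times\I}$ with finitely many jumps such that
\begin{equation}\label{eq:support}
\text{row $\alpha$ vanishes off $A_\alpha$ if $\alpha\in\I^+$},\qquad
\text{column $\beta$ vanishes off $A_\beta$ if $\beta\in\I^-$}.
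\end{equation}
We denote its four blocks by $M^{++},M^{+-},M^{-+},M^{--}$, the first sign referring to rows. Only $M^{-+}$ can have unbounded support. For a step function $g$ with jumps $\Delta g(a)=g(a+)-g(a-)$ and for $\xi\ne0$, we set
\begin{equation}\label{eq:jump}
\int_\R g(t)e(\xi t)\,dt:=-\frac1{2\pi\ii\xi}\sum_a\Delta g(a)\,e(\xi a).
\end{equation}
This is the ordinary integral when $g$ has compact support.

\begin{definition}
The \emph{model operator}
\[
T(M,\Gamma)\colon\bigoplus_{\beta\in\I^+}\ell^2(\Gamma_\beta)\oplus\bigoplus_{\beta\in\I^-}L^2(A_\beta)\longrightarrow
\bigoplus_{\alpha\in\I^+}L^2(A_\alpha)\oplus\bigoplus_{\alpha\in\I^-}\ell^2(\Gamma_\alpha)
\]
is defined by the form
\begin{equation}\label{eq:form}
\langle T\varphi,\psi\rangle=\sum_{\alpha,\beta}\int_\R M_{\alpha\beta}(t)\,\varphi_\beta(t)\,\overline{\psi_\alpha(t)}\,dt,
\end{equation}
in which a finitely supported sequence $(c_\gamma)$ stands for the function $\sum c_\gamma e(\gamma t)$.
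\end{definition}

This operator is bounded. Three of its blocks are composed of multiplications, of the synthesis maps $\ell^2(\Gamma_\alpha)\to L^2[-C,C]$ and of their adjoints. The synthesis maps are bounded in terms of $\sigma$ and $C$ \cite{Young}. By \eqref{eq:jump}, the entries of the fourth block are finite combinations of the matrices
\begin{equation}\label{eq:hilbert}
\Big(\frac{e(\gamma'a)\,e(-\gamma a)}{\gamma'-\gamma}\Big)_{\gamma\in\Gamma_\alpha,\ \gamma'\in\Gamma_\beta},
\end{equation}
which have norm at most $\pi/\sigma$ by the inequality of Montgomery and Vaughan \cite{MV}.

\emph{Dilating} by $\rho>0$ means passing to $\rho A_\alpha$, $M(\cdot/\rho)$ and $\Gamma_\alpha/\rho$. By a change of variables, this multiplies $T$ on both sides by isomorphisms whose norms and inverse norms are bounded in terms of $\rho$. The next lemma is an instance of the Paley--Wiener perturbation argument.

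\begin{lemma}\label{lem:round}
For $\sigma,C>0$ there is $\epsilon_0\in(0,\sigma/4)$ with the following property. Let $\Gamma$ be $\sigma$-separated and $\|T(M,\Gamma)^{-1}\|\le C$. Suppose that $C$ also bounds $|\I|$, the entries of $M$ and the number of jumps, and that $[-C,C]$ contains all jumps and all $A_\alpha$. Let $0<\epsilon<\epsilon_0$, and form $\Gamma^*$ by replacing each $\gamma$ with a point $\gamma^*$ such that $|\gamma^*-\gamma/\epsilon|\le1$. Then $T(M(\cdot/\epsilon),\Gamma^*)$, on the intervals $\epsilon A_\alpha$, is invertible, and its inverse is bounded in terms of $C$ and $\epsilon$.
\end{lemma}

\begin{proof}
Put $\tilde\gamma=\epsilon\gamma^*$, so that $|\tilde\gamma-\gamma|\le\epsilon$ and $\widetilde\Gamma$ is $\sigma/2$-separated. By dilation it suffices to show that $\|T(M,\widetilde\Gamma)-T(M,\Gamma)\|=O(\epsilon)$, with a constant depending only on $\sigma$ and $C$. Expanding $e((\tilde\gamma-\gamma)t)$ in its power series shows that each synthesis map changes by at most $e^{2\pi C\epsilon}-1$ times its norm. In \eqref{eq:hilbert}, the diagonal factors $e(\gamma'a)$ and $e(-\gamma a)$ change by at most $2\pi C\epsilon$. The kernel $(\gamma'-\gamma)^{-1}$ changes by at most $4\epsilon|\gamma'-\gamma|^{-2}$, and this contributes $O(\epsilon)$ by Schur's test.
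\end{proof}

\section{Removing one scale at a time}\label{sec:scales}

We now invert finitely many model operators with one family of frequencies, when the intervals have lengths $u_1\gg u_2\gg\cdots\gg u_d$. The longest intervals receive shifted lattices and are eliminated. What remains is a model operator with one scale fewer. Its symbol depends on the shifts but not on the lengths, so we first set up the algebra without the lengths.

\subsection{Patterns and folding}

Let $G$ be the group of finitely supported integer sequences, ordered lexicographically, with unit vectors $\delta_1,\delta_2,\ldots$. We identify $\Z^d$ with the span of $\delta_1,\ldots,\delta_d$. We write $t\in G$ as $(k,t')$, where $k$ is the first entry and $t'\in G$ is the sequence of the others.

A \emph{pattern of depth $d\ge0$} consists of a finite set $\I$ partitioned into $\I^\pm$, levels $\lev(\alpha)\in\{1,\ldots,d\}$, a finite set $\B\subseteq\Z^d$ containing $0$, and order intervals
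\[
A_\alpha=[a_\alpha,\,a_\alpha+\delta_{\lev(\alpha)})\subseteq G\qquad(\alpha\in\I)
\]
with both endpoints in $\B$. Two points of $G$ lie in the same \emph{cell} if they satisfy the same inequalities $t\ge a$, $a\in\B$. A \emph{symbol} on the pattern is a function $M\colon G\to\C^{\I\times\I}$ that is constant on cells and satisfies \eqref{eq:support}. The symbols form a finite-dimensional vector space. We write $M(-\infty)$ and $M(+\infty)$ for the values on the first and last cell.

A vector $u\in(0,\infty)^d$ is \emph{compatible} if $a\mapsto a\cdot u$ is strictly increasing on $\B$. Replacing each $a\in\B$ by $a\cdot u$ then turns $A_\alpha$ into a real interval $A^u_\alpha$ and $M$ into a symbol $M^u$ on $\R$.

For $d\ge1$, the \emph{folded pattern} has depth $d-1$. It is obtained by discarding the indices of level $1$, lowering the other levels by one, and deleting the first entry of every element of $\B$. Call the resulting set $\B'$. Each remaining $A_\alpha$ has the form $\{k\}\times A'_\alpha$, and the $A'_\alpha$ are the new intervals.

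Let $z\in\C^\I$ have distinct nonzero entries. Define
\begin{equation}\label{eq:fold}
\widetilde M_{\alpha\beta}(t')=\sum_{k\in\Z}M_{\alpha\beta}(k,t')\,(z_\beta/z_\alpha)^k\qquad(\alpha,\beta\in\I).
\end{equation}
Outside the block $M^{-+}$ the sum has at most one nonzero term. In that block we read $\sum g_kw^k$ as $(1-w)^{-1}\sum(g_k-g_{k-1})w^k$, which is a finite sum and agrees with the series whenever the latter converges absolutely. The function $\widetilde M$ is constant on the cells of $\B'$. If $t'$ is in the first of these cells and $t''$ in the last, then $(k,t')$ and $(k-1,t'')$ lie in the same cell of $\B$. Therefore
\begin{equation}\label{eq:twist}
\widetilde M(-\infty)=D^{-1}\widetilde M(+\infty)D,\qquad D=\operatorname{diag}(z_\alpha).
\end{equation}
Divide $\widetilde M$ into blocks $\widetilde M^{11},\widetilde M^{12},\widetilde M^{21},\widetilde M^{22}$, where $1$ stands for the indices of level $1$ and $2$ for all others. We call $z$ \emph{admissible} for $M$ if $\widetilde M^{11}(t')$ is invertible for every $t'$, and then we put
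\[
M'_z=\widetilde M^{22}-\widetilde M^{21}(\widetilde M^{11})^{-1}\widetilde M^{12}.
\]
This Schur complement inherits the zero rows and columns of $\widetilde M$, so it is a symbol on the folded pattern. It also inherits \eqref{eq:twist}.

\begin{lemma}\label{lem:fold}
Let $z_\alpha=e(\theta_\alpha)$, with $\theta_\alpha\in\R$, be admissible for $M$. Let $u'$ be compatible with the folded pattern, with $|a'\cdot u'|<\frac12$ for $a'\in\B'$. Let $\Gamma_\alpha\subseteq\Z+\theta_\alpha$, with equality for indices of level $1$, and let $\Gamma'$ consist of the sets $\Gamma_\alpha$ of higher level. Then $u=(1,u')$ is compatible, and
\[
T(M^u,\Gamma)=V_1\,\big(\mathrm{Id}\oplus T((M'_z)^{u'},\Gamma')\big)\,V_2,
\]
where $V_1,V_2$ and their inverses are bounded in terms of $M$ and $z$ only.
\end{lemma}

\begin{proof}
Let $U=[-\frac12,\frac12)$. For $t\in U$, $k\in\Z$ and $a=(k_0,a')\in\B$, we have $k+t\ge a\cdot u$ exactly when $k>k_0$, or $k=k_0$ and $t\ge a'\cdot u'$. Hence $u$ is compatible, and
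\[
\sum_kM^u_{\alpha\beta}(t+k)(z_\beta/z_\alpha)^k=\widetilde M^{u'}_{\alpha\beta}(t)\qquad(t\in U).
\]
A component $\varphi_\beta$ that is given by a sequence satisfies $\varphi_\beta(t+k)=z_\beta^k\varphi_\beta(t)$. Extend each component in $L^2(A^u_\beta)$ to $A^u_\beta+\Z$ by the same rule, and treat $\psi$ likewise. By \eqref{eq:support} this does not change \eqref{eq:form}. Restriction to $U$ is now isometric on every component. The components of level $1$ range over all of $L^2(U)$, and the other function components range over $L^2((A'_\beta)^{u'})$. We claim that
\begin{equation}\label{eq:folded}
\langle T\varphi,\psi\rangle=\int_U\langle\widetilde M^{u'}(t)\varphi(t),\psi(t)\rangle\,dt.
\end{equation}
For entries of compact support this is ordinary periodization. For an entry $g=M^u_{\alpha\beta}$ of the block $M^{-+}$, the frequencies $\xi$ that occur satisfy $e(\xi)=w:=z_\beta/z_\alpha$. By \eqref{eq:jump},
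\[
\int_\R g(t)e(\xi t)\,dt=\frac1{1-w}\int_\R\big(g(t)-g(t-1)\big)e(\xi t)\,dt.
\]
The integrand on the right has compact support, and periodizing it gives \eqref{eq:folded}.

Omitting the superscript $u'$, we have pointwise
\[
\langle\widetilde M\varphi,\psi\rangle
=\big\langle\widetilde M^{11}\varphi^1+\widetilde M^{12}\varphi^2,\ \psi^1+(\widetilde M^{21}(\widetilde M^{11})^{-1})^*\psi^2\big\rangle+\langle M'_z\varphi^2,\psi^2\rangle.
\]
Since $\varphi^1$ and $\psi^1$ are arbitrary vectors of functions in $L^2(U)$, replacing them by the two arguments of the first bracket is a bounded and boundedly invertible substitution.

It remains to see that the integral of the last term over $U$ equals its integral over $\R$. Again only the entries $g$ of the block $(M'_z)^{-+}$ need attention. Their jumps are interior to $U$, so integration by parts gives
\[
\int_Ug(t)e(\xi t)\,dt-\int_\R g(t)e(\xi t)\,dt=\frac{g(+\infty)e(\xi/2)-g(-\infty)e(-\xi/2)}{2\pi\ii\xi}.
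\]
This vanishes, because $g(-\infty)=e(\xi)g(+\infty)$ by \eqref{eq:twist}.
\end{proof}

\subsection{Regular symbols}

\begin{definition}
In depth $0$ the index set is empty, and the only symbol is called \emph{regular}. In depth $d\ge1$, a symbol $M$ is \emph{regular} if there is an admissible $z$ for which $M'_z$ is regular. Such a $z$ is a \emph{witness} for $M$.
\end{definition}

The regular symbols on a pattern form a Zariski open set, and so do the witnesses for a given symbol. This follows by induction on $d$. The pairs $(M,z)$ with $z$ admissible form a Zariski open set, on which $(M,z)\mapsto M'_z$ is a rational map without poles. So the pairs in which $z$ is a witness form a Zariski open set. Its slices with $M$ fixed or $z$ fixed are Zariski open, and so is any union of them.

\begin{theorem}\label{thm:invert}
Let $\I$ be a finite set with levels in $\{1,\ldots,d\}$. Consider finitely many patterns of depth $d$ on subsets $\I_\nu\subseteq\I$, with these levels but each with its own signs and intervals, and a regular symbol $M_\nu$ on each. There are $\sigma,C>0$ and a nonempty bounded open set $O\subseteq(0,\infty)^d$ of vectors compatible with all the patterns, such that for every $u\in O$ some $\sigma$-separated family $(\Gamma_\alpha)_{\alpha\in\I}$ satisfies
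\[
\big\|T\big(M_\nu^u,(\Gamma_\alpha)_{\alpha\in\I_\nu}\big)^{-1}\big\|\le C\qquad\text{for all }\nu.
\]
\end{theorem}

\begin{proof}
For $d=0$ there is nothing to prove. Let $d\ge1$. The $z\in\C^\I$ that have distinct entries and restrict to a witness for every $M_\nu$ form a finite intersection of nonempty Zariski open sets. Since no nonzero polynomial vanishes on the whole unit torus, we can fix such a $z$ of the form $z_\alpha=e(\theta_\alpha)$ with real $\theta_\alpha$.

Apply the induction hypothesis to the symbols $(M_\nu)'_z$. It gives a set $O'$ and, for each $u'\in O'$, sets of frequencies for the indices of level at least $2$. Fix a small $\epsilon>0$. Form $\Gamma_\alpha$ by dividing the frequencies of the index $\alpha$ by $\epsilon$ and rounding them to $\Z+\theta_\alpha$. For indices of level $1$ take $\Gamma_\alpha=\Z+\theta_\alpha$. This family is separated, with a constant depending only on $z$.

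As $O'$ is bounded, we can choose $\epsilon$ so that Lemmas~\ref{lem:round} and~\ref{lem:fold} apply for all $u'\in O'$ and all $\nu$. They show that, for $u=(1,\epsilon u')$, the model operators of the $M_\nu^u$ have uniformly bounded inverses. By dilation the same holds on the open set $O=\{\rho\,(1,\epsilon u'):1<\rho<2,\ u'\in O'\}$.
\end{proof}

To use this we need a criterion for regularity. For $t\in G$ and $\ell\ge0$ put
\[
E^\pm_\ell(t)=\{\alpha\in\I^\pm:t\in A_\alpha,\ \lev(\alpha)\le\ell\}.
\]

\begin{theorem}\label{thm:regular}
A symbol $M$ is regular if
\begin{itemize}
\item[\rm(i)] $M^{-+}(t)=0$ for $t\ge0$ and $M^{+-}(t)=0$ for $t<0$, and
\item[\rm(ii)] the principal submatrices of $M(t)$ on $E^+_\ell(t)$ and on $E^-_\ell(t)$ are invertible for all $t$ and $\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on the depth. Folding does not preserve (i), but we show that it does so in a limit.

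Fix $t'$ and $\ell\ge1$, and let $\widetilde E^\pm=\bigcup_kE^\pm_\ell(k,t')$. The union is disjoint; let $k_\alpha$ be the value of $k$ that belongs to $\alpha$. The set $\widetilde E^\pm$ consists of all indices of level $1$ in $\I^\pm$, together with the set $E^\pm_{\ell-1}(t')$ of the folded pattern. For $\alpha,\beta\in\widetilde E^+$ we have
\[
\widetilde M_{\alpha\beta}(t')=M_{\alpha\beta}(k_\alpha,t')(z_\beta/z_\alpha)^{k_\alpha}.
\]
The determinant of this submatrix is a Laurent polynomial in $z$. A permutation $\pi$ contributes a multiple of $\prod_\alpha z_{\pi(\alpha)}^{k_\alpha-k_{\pi(\alpha)}}$, and this monomial is constant only if $k_{\pi(\alpha)}=k_\alpha$ for all $\alpha$. So the constant term is the product over $k$ of the minors of $M(k,t')$ on $E^+_\ell(k,t')$, which is not zero by (ii). The same argument, with exponents $k_\beta$, applies to $\widetilde E^-$. Only finitely many determinants arise. We fix $z$, with distinct nonzero entries, at which none of them vanishes.

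Let $z(x)$ be obtained by multiplying the $z_\alpha$ with $\alpha\in\I^+$ by $x$, and let $x\to+\infty$. The blocks $\widetilde M^{++}$ and $\widetilde M^{--}$ do not change. In $\widetilde M^{-+}$, the $k$th term of \eqref{eq:fold} is multiplied by $x^k$, and by (i) only terms with $k\le0$ occur. In particular the series converges for large $x$. In $\widetilde M^{+-}$, the $k$th term is multiplied by $x^{-k}$, and only $k\ge0$ occurs. Hence $\widetilde M$ converges to a limit $N$ with
\[
N^{-+}(t')=M^{-+}(0,t'),\qquad N^{+-}(t')=M^{+-}(0,t').
\]
Thus $N$ satisfies (i), and each $N(t')$ is block triangular with respect to $\I^\pm$. By the case $\ell=1$ above, $N^{11}(t')$ is invertible. So $z(x)$ is admissible for large $x$, and $M'_{z(x)}$ converges to the Schur complement $N'$ of $N^{11}$ in $N$.

The matrix $N'(t')$ is block triangular in the same way as $N(t')$, and its diagonal blocks are the Schur complements formed within $N^{++}(t')$ and $N^{--}(t')$. Its minor on $E^\pm_{\ell-1}(t')$ is the quotient of the determinants considered above for $\ell$ and for $1$. Therefore $N'$ satisfies (i) and (ii), and it is regular by induction. Since regularity is an open condition, $M'_{z(x)}$ is regular for large $x$.
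\end{proof}

\section{Moving the endpoints}\label{sec:move}

\begin{theorem}\label{thm:open}
Let $\xi\mapsto\x(\xi)$ be an affine map on $\R^m$, $m\ge0$, with rational coefficients. Suppose that $\x(\xi)$ satisfies \eqref{eq:linear} for all $\xi$ and is a configuration for some $\xi$. Then $\x(\xi)$ is a solvable configuration for all $\xi$ in a nonempty open subset of $\R^m$.
\end{theorem}

\begin{proof}
Let $q=\prod_\nu L_\nu$. The $\xi$ that give configurations form an open set. Choose in it a rational point $\xi^0$ at which no nonconstant difference of two endpoints takes a value in $\frac1q\Z$. This excludes only a locally finite union of hyperplanes. Write the entries of $\x(\xi^0+\eta)$ as
\[
b_j^0+\dot b_j,\qquad x_\mu^0+\dot x_\mu,\qquad y_\mu^0+\dot y_\mu,
\]
where the dotted terms are rational linear forms in $\eta$. When we discuss a single pair $(J,S)$ we omit $\nu$, and we write $S^0$ for the set at $\xi^0$ and $s=s(S^0)$. Since $s$ divides $q$, the choice of $\xi^0$ gives
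\begin{equation}\label{eq:sym}
\dot x_\mu=\dot x_{\mu'}\ \text{ and }\ \dot y_\mu=\dot y_{\mu'}\quad\text{if a rotation preserving $S^0$ maps arc $\mu$ to arc $\mu'$.}
\end{equation}

\smallskip\noindent\emph{Step 1: how much to transfer.}
Introduce one more real variable $\tau$, and for $i\ne j$ let $\kappa_{ij}=\tau+\dot b_j/n$. One should think of it as the density of the integers to be moved from $\Lambda_i$ to $\Lambda_j$. For a pair $(J,S)$ put
\[
\kappa^+=\sum_{i\notin J,\ j\in J}\kappa_{ij},\qquad \kappa^-=\sum_{i\in J,\ j\notin J}\kappa_{ij}.
\]
From $\sum_j\dot b_j=0$ we get $\kappa^+-\kappa^-=\sum_{j\in J}\dot b_j=\sum_\mu(\dot y_\mu-\dot x_\mu)$. Define
\[
h=\frac1L\Big(\kappa^+-\sum_\mu\dot y_\mu\Big),\qquad v^+_\mu=\dot y_\mu+h,\qquad v^-_\mu=\dot x_\mu+h.
\]
Then
\begin{equation}\label{eq:balance}
\sum_\mu v^\pm_\mu=\kappa^\pm,\qquad S+h=\bigcup_\mu\,[x^0_\mu+v^-_\mu,\ y^0_\mu+v^+_\mu).
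\end{equation}
All the forms $\kappa_{ij}$ and $v^\pm_\mu$, for all pairs, are positive at $(\eta,\tau)=(0,1)$. Let $d=m+1$. Take a rational basis of $\R^d$ close to this point and multiply it by a suitable integer. We obtain a basis $w_1,\ldots,w_d$ on which all these forms take values that are positive multiples of $q$.

\smallskip\noindent\emph{Step 2: the patterns.}
For $i\ne j$ and $1\le\ell\le d$, create $\kappa_{ij}(w_\ell)$ indices of level $\ell$, said to \emph{go from $i$ to $j$}. Give them labels in $\Z_q$, using each label equally often. Let $\I$ be the set of all these indices.

Fix a pair $(J,S)$. Let $\I^+$ consist of the indices that go from outside $J$ into $J$, and $\I^-$ of those that go from $J$ to outside $J$. For each right endpoint $y^0_\mu$, lay down consecutive intervals in $G$, starting at $0$: first $v^+_\mu(w_1)$ of length $\delta_1$, then $v^+_\mu(w_2)$ of length $\delta_2$, and so on. Call them the \emph{tiles} of this endpoint. Do the same for each left endpoint $x^0_\mu$, using $v^-_\mu$.

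By \eqref{eq:sym}, the tiles fall into \emph{bunches} of $s$ identical intervals, one for each endpoint in an orbit of the rotations preserving $S^0$. By \eqref{eq:balance}, the number of tiles of length $\delta_\ell$ at right endpoints equals the number of indices of level $\ell$ in $\I^+$. The same holds for left endpoints and $\I^-$. The labels of these indices are evenly distributed modulo $s$. So we can match indices with tiles, respecting levels and signs, in such a way that the labels in each bunch form a complete residue system modulo $s$.

Let $A_\alpha$ be the tile matched with $\alpha$, and $\pi_\alpha$ the endpoint of $S^0$ to which it belongs. With $\B$ the set of endpoints of tiles, this is a pattern on $\I^+\cup\I^-$. Every set $E=E^\pm_\ell(t)$ is a union of bunches, and the tiles of one endpoint are disjoint. Hence
\begin{equation}\label{eq:E}
\text{the labels in $E$ are evenly distributed modulo $s$, and the $\pi_\alpha$, $\alpha\in E$, are distinct.}
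\end{equation}

\smallskip\noindent\emph{Step 3: the periodic partition.}
Use the colors $j=1,\ldots,n$ with weights $b^0_j$, and the colors $\alpha\in\I$ with weight $0$. Let $Q$ be a large common denominator of the entries of $\x(\xi^0)$ such that $q$ divides every $Qb^0_j$. Cut $\Z_Q$ into consecutive blocks of lengths $Qb^0_j$ and give block $j$ the color $j$. For each index $\alpha$ going from $i$, recolor with $\alpha$ one element of block $i$ that is congruent modulo $q$ to the label of $\alpha$. Use distinct elements for distinct indices.

For a pair $(J,S)$, let $C_J$ consist of $J$ and all indices going from an element of $J$. For each set $E=E^\pm_\ell(t)$, including the empty set, impose the demand $(S^0,\{\pi_\alpha:\alpha\in E\},C_J\triangle E)$. Both of its sets $K$ and $R$ have $Q|S^0|\pm|E|$ elements, and by \eqref{eq:E} the coloring is balanced for it. Theorem~\ref{thm:coloring} gives a coloring that meets all these demands, for all pairs. We call its modulus $Q$ again.

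Let $r_\alpha$ be the unique element of color $\alpha$. Let $R_j$ consist of the elements of color $j$ and the $r_\alpha$ with $\alpha$ going from $j$. For a pair $(J,S)$ we now write
\[
K=\{k:k/Q\in S^0\},\qquad R=\bigcup_{j\in J}R_j,\qquad k_\alpha=Q\pi_\alpha\in\Z_Q.
\]
Then $k_\alpha\notin K$ and $r_\alpha\notin R$ for $\alpha\in\I^+$, while $k_\alpha\in K$ and $r_\alpha\in R$ for $\alpha\in\I^-$. With $k_E=\{k_\alpha:\alpha\in E\}$ and $r_E=\{r_\alpha:\alpha\in E\}$,
\begin{equation}\label{eq:minors}
F_Q[K\triangle k_E,\ R\triangle r_E]\ \text{ is invertible for every }E=E^\pm_\ell(t).
\end{equation}

\smallskip\noindent\emph{Step 4: the symbols.}
Since $F_Q[K,R]$ is invertible, the $X_k$ with $k\in K$ and the $Y_r$ with $r\notin R$ are free coordinates on the space of solutions of $X=F_QY$. For $\alpha\in\I^+$ call $Y_{r_\alpha}$ the \emph{input} and $X_{k_\alpha}$ the \emph{output} of $\alpha$. For $\alpha\in\I^-$ exchange these two roles. Every input is a free coordinate. Let $H_{\alpha\beta}$ be the coefficient of the input of $\beta$ when the output of $\alpha$ is written in the free coordinates.

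The principal submatrix of $H$ on $E=E^\pm_\ell(t)$ is invertible. Indeed, the inputs of the indices in $E$ are distinct. Assign to them the entries of a kernel vector, and set the other free coordinates to zero. This gives a solution with $Y$ supported in $R\triangle r_E$ and $X=0$ on $K\triangle k_E$, which must be zero by \eqref{eq:minors}. Define
\begin{equation}\label{eq:symbol}
M_{\alpha\beta}=H_{\alpha\beta}\cdot
\begin{cases}
\chi_{A_\alpha},&\alpha\in\I^+,\ \beta\in\I^+,\\
\chi_{A_\alpha\cap A_\beta},&\alpha\in\I^+,\ \beta\in\I^-,\\
\chi_{A_\beta},&\alpha\in\I^-,\ \beta\in\I^-,\\
\big(e\big(\frac{r_\beta-r_\alpha}Q\big)-1\big)\,\chi_{\{t<0\}},&\alpha\in\I^-,\ \beta\in\I^+.
\end{cases}
\end{equation}
All tiles lie in $\{t\ge0\}$, so $M$ is regular by Theorem~\ref{thm:regular}.

Apply Theorem~\ref{thm:invert} to the symbols of all the pairs, and then Lemma~\ref{lem:round}. We obtain a nonempty bounded open set $O$ and an arbitrarily small $\epsilon>0$ with the following property. For each $u\in O$ there are sets $\Gamma_\alpha\subseteq\Z+r_\alpha/Q$, $\alpha\in\I$, such that $T(M^{\epsilon u},\Gamma)$ is invertible for every pair. Set
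\[
(\eta,\tau)=\frac\epsilon Q\sum_{\ell=1}^du_\ell w_\ell.
\]
As $u$ runs through $O$, the point $\xi^0+\eta$ runs through a nonempty open subset of $\R^m$. We take $\epsilon$ so small that $\x(\xi^0+\eta)$ is always a configuration and that $0<v^\pm_\mu(\eta,\tau)<1/Q$.

Fix $u\in O$. Start from the partition of $\Z$ into the classes $R_j+Q\Z$. For each index $\alpha$ going from $i$ to $j$, move the set $Q\Gamma_\alpha\subseteq r_\alpha+Q\Z$ from class $i$ to class $j$. Let $\Lambda_1,\ldots,\Lambda_n$ be the resulting partition. We show that it solves $\x(\xi^0+\eta)$.

\smallskip\noindent\emph{Step 5: verification.}
Fix a pair $(J,S)$, replace $S$ by its translate $S+h$, and abbreviate $A_\alpha^{\epsilon u}\subseteq[0,1)$ to $A_\alpha$. Let $\Lambda=\Lambda_J$ and $\Lambda^0=R+Q\Z$. By \eqref{eq:balance} and the construction, we have the disjoint unions
\[
S\setminus S^0=\bigcup_{\alpha\in\I^+}\frac{k_\alpha+A_\alpha}Q,\quad
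S^0\setminus S=\bigcup_{\alpha\in\I^-}\frac{k_\alpha+A_\alpha}Q,\quad
\Lambda\setminus\Lambda^0=\bigcup_{\alpha\in\I^+}Q\Gamma_\alpha,\quad
\Lambda^0\setminus\Lambda=\bigcup_{\alpha\in\I^-}Q\Gamma_\alpha.
\]
By \eqref{eq:XY} and the invertibility of $F_Q[K,R]$, property \eqref{eq:data} holds for $S^0$ and $\Lambda^0$. So the map $f\mapsto(f|_{S\cap S^0},\widehat f\,|_{\Z\setminus(\Lambda\cup\Lambda^0)})$ is onto, and its kernel $\mathcal V$ is parametrized bijectively by $(\widehat f\,|_{\Lambda\setminus\Lambda^0},f|_{S^0\setminus S})$. It follows that \eqref{eq:data} holds for $S$ and $\Lambda$ if the map
\begin{equation}\label{eq:exchange}
\big(\widehat f\,|_{\Lambda\setminus\Lambda^0},\ f|_{S^0\setminus S}\big)\longmapsto
\big(f|_{S\setminus S^0},\ \widehat f\,|_{\Lambda^0\setminus\Lambda}\big),\qquad f\in\mathcal V,
\end{equation}
is bijective.

Describe the left side by $\varphi_\beta=(\widehat f(Q\gamma))_{\gamma\in\Gamma_\beta}$ for $\beta\in\I^+$, and by $\varphi_\beta=\chi_{A_\beta}X_{k_\beta}$ for $\beta\in\I^-$. For $f\in\mathcal V$ the free coordinates are then $Y_{r_\beta}=\varphi_\beta$ for $\beta\in\I^+$, $Y_r=0$ for the other $r\notin R$, and $X_k=\sum_{\beta\in\I^-,\,k_\beta=k}\varphi_\beta$ for $k\in K$. Thus the output of $\alpha$ is the function $\sum_\beta H_{\alpha\beta}\varphi_\beta$ on $[0,1)$. For $\alpha\in\I^+$ the right side of \eqref{eq:exchange} records its restriction to $A_\alpha$. For $\alpha\in\I^-$ it records its inner products with $e(\gamma t)$, $\gamma\in\Gamma_\alpha$. So \eqref{eq:exchange} is the operator with form
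\[
\sum_{\alpha,\beta}H_{\alpha\beta}\int_0^1\varphi_\beta(t)\,\overline{\psi_\alpha(t)}\,dt.
\]
This is the form of $T(M^{\epsilon u},\Gamma)$. In the first three cases of \eqref{eq:symbol} that is clear. In the fourth, for $\omega\in\Gamma_\beta-\Gamma_\alpha$, we have by \eqref{eq:jump}
\[
\int_0^1e(\omega t)\,dt=\frac{e(\omega)-1}{2\pi\ii\omega}
=\Big(e\Big(\frac{r_\beta-r_\alpha}Q\Big)-1\Big)\int_\R\chi_{\{t<0\}}\,e(\omega t)\,dt.
\]
Hence \eqref{eq:exchange} is bijective, and $\Lambda_J$ is a Riesz spectrum for $S$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:countable}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\x$ be the given configuration. Choose a basis $1,\xi^*_1,\ldots,\xi^*_m$ of the rational span of its entries. After rescaling the $\xi^*_k$ we have $\x=\x(\xi^*)$, where
\[
\x(\xi)=\mathbf c_0+\xi_1\mathbf c_1+\cdots+\xi_m\mathbf c_m,
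\]
the vectors $\mathbf c_1,\ldots,\mathbf c_m$ are integral, and $q\mathbf c_0$ is integral for some $q\in\N$. By linear independence, $\x(\xi)$ satisfies \eqref{eq:linear} for all $\xi$. Theorem~\ref{thm:open} gives a nonempty open set of $\xi$ for which $\x(\xi)$ is a solvable configuration. By Theorem~\ref{thm:vino} it contains a point $\xi\in p\xi^*+\Z^m$, with $p\equiv1\pmod q$ prime. Then $p\x-\x(\xi)$ is integral, and $\x$ is solvable by Lemma~\ref{lem:transfer}.
\end{proof}

For Theorem~\ref{thm:countable}(a) we follow \cite{PRW} in splitting repeatedly by rounding and in using Avdonin's theorem. The difference is that we work in a class of sets in which no error accumulates. A sequence has a \emph{uniform mean} if its averages over $N$ consecutive terms converge to a constant as $N\to\infty$, uniformly in the starting point. The following is a special case of \cite{Avd}.

\begin{theorem}[Avdonin]\label{thm:avd}
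Let $b>0$, and let $\lambda_k$, $k\in\Z$, be distinct integers such that $\lambda_k-k/b$ is bounded and has a uniform mean. Then $\{\lambda_k\}$ is a Riesz spectrum for $[0,b]$.
\end{theorem}

Let $\mathcal W$ be the set of bounded sequences that are limits of trigonometric polynomials $\sum_jc_je(\xi_jk)$ in Weyl's seminorm $\limsup_N\sup_m\frac1N\sum_{k=m+1}^{m+N}|g(k)|$. It is an algebra, closed under conjugation and uniform limits, and hence under composition with continuous functions. It contains the finitely supported sequences, and all its members have uniform means.

A \emph{counting function} of $\Lambda\subseteq\Z$ is a map $n_\Lambda\colon\Z\to\Z$ with $n_\Lambda(k)-n_\Lambda(k-1)=\chi_\Lambda(k)$. For $b>0$, call $\Lambda$ \emph{$b$-uniform} if $D(k)=n_\Lambda(k)-bk$ belongs to $\mathcal W$. The disjoint union of a $b$-uniform and a $b'$-uniform set is $(b+b')$-uniform. Replacing one element of a $b$-uniform set by an integer outside the set leaves it $b$-uniform.

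\begin{lemma}\label{lem:uniform}
A $b$-uniform set $\Lambda$ is a Riesz spectrum for $[0,b]$. For every $0<\beta<1$, it is the disjoint union of a $\beta b$-uniform and a $(1-\beta)b$-uniform set.
\end{lemma}

\begin{proof}
Enumerate $\Lambda$ so that $n_\Lambda(\lambda_k)=k$. Then $\lambda_k-k/b=-D(\lambda_k)/b$ is bounded. Sum the identity
\[
D(k)^2-D(k-1)^2=2D(k)(\chi_\Lambda(k)-b)-(\chi_\Lambda(k)-b)^2
\]
over an interval $W$ of integers. Since $|\Lambda\cap W|=b|W|+O(1)$, we get
\[
\sum_{\lambda\in\Lambda\cap W}D(\lambda)=b\sum_{k\in W}D(k)+\tfrac12b(1-b)|W|+O(1).
\]
So $D(\lambda_k)$ has a uniform mean, and Theorem~\ref{thm:avd} applies.

The sequence $e(\beta n_\Lambda(k))=e(\beta bk)e(\beta D(k))$ belongs to $\mathcal W$. Hence $\phi(\beta n_\Lambda)\in\mathcal W$ for every $\phi\in C(\T)$, and its mean is $\int\phi\,d\mu$ for a probability measure $\mu$ on $\T$. Choose $\theta$ with $\mu(\{-\theta\})=0$. The fractional part of $x+\theta$ lies between two continuous functions on $\T$ whose $\mu$-integrals are arbitrarily close. So the fractional part of $\beta n_\Lambda+\theta$ belongs to $\mathcal W$. It follows that $\lfloor\beta n_\Lambda+\theta\rfloor$ is a counting function of a $\beta b$-uniform subset of $\Lambda$. Subtracting counting functions shows that the rest of $\Lambda$ is $(1-\beta)b$-uniform.
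\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
(a) List the members of $\mathcal J$ and all singletons as $J_1,J_2,\ldots$, and the integers as $m_1,m_2,\ldots$. Let $\mathcal P_k$ be the finite partition of $\N$ generated by $J_1,\ldots,J_k$. We construct successively finer partitions of $\Z$ into $b_A$-uniform sets $\Lambda(A)$, $A\in\mathcal P_k$. At stage $k$ we shall also have labels $j(m_1),\ldots,j(m_k)\in\N$ such that $m_i\in\Lambda(A)$ whenever $j(m_i)\in A$.

Start with $\Lambda(\N)=\Z$. To pass from $k$ to $k+1$, split $\Lambda(A)$ by Lemma~\ref{lem:uniform} whenever $J_{k+1}$ splits $A$. If a labeled integer lands in the wrong part, exchange it with an unlabeled integer of the other part. Then let $j(m_{k+1})$ be any element of the set $A\in\mathcal P_{k+1}$ for which $m_{k+1}\in\Lambda(A)$.

The sets $\Lambda_j=\{m:j(m)=j\}$ partition $\Z$, and $\Lambda_A=\Lambda(A)$ for every $A$ in every $\mathcal P_k$. Each nonempty $J\in\mathcal J$ is a finite disjoint union of such sets $A$. So $\Lambda_J$ is $b_J$-uniform, and Lemma~\ref{lem:uniform} applies.

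(b) For orthogonal projections $P$ and $\Pi$, the map $P\colon\operatorname{ran}\Pi\to\operatorname{ran}P$ is an isomorphism if and only if $\|P-\Pi\|<1$. Consequently, two projections with strictly nested ranges cannot both have distance less than $1$ from a third; see \cite[Lemmas~2.2 and~2.3]{OC}.

In $L^2(\T)$, let $P_J$ be multiplication by the indicator of $[0,b_J]$, or of $\bigcup_{j\in J}S_j$ in the second version. Let $\Pi(\Lambda)$ be the projection onto the functions with spectrum in $\Lambda$. Both $P_J$ and $\Pi(\Lambda_J)$ are strongly continuous in $J$. So the sets
\[
\mathcal F_\rho=\{J:\|P_J-\Pi(\Lambda_J)\|\le\rho\},\qquad\rho<1,
\]
are closed, and it suffices to show that they have empty interior.

Otherwise some $\mathcal F_\rho$ contains a finite set $J$ together with $J\cup\{j\}$ for all large $j$. For these $j$ the set $\Lambda_j$ is not empty, since the ranges of $P_J$ and $P_{J\cup\{j\}}$ are strictly nested. Choose $\lambda_j\in\Lambda_j$. Conjugating by multiplication with $e(-\lambda_jt)$ gives
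\[
\|P_J-\Pi(\Lambda_J-\lambda_j)\|\le\rho,\qquad
\|P_{J\cup\{j\}}-\Pi(\Lambda_{J\cup\{j\}}-\lambda_j)\|\le\rho.
\]
Along a subsequence, the indicators of the two shifted sets converge pointwise to those of sets $\Lambda\subseteq\Lambda'$, and $0\in\Lambda'\setminus\Lambda$. The corresponding projections converge strongly, and $P_{J\cup\{j\}}\to P_J$ strongly. Hence $\Pi(\Lambda)$ and $\Pi(\Lambda')$ are both within $\rho$ of $P_J$, a contradiction.
\end{proof}

\section{Consequences for sampling theory}\label{sec:sampling}

Let $PW_S$ be the space of functions in $L^2(\R)$ whose Fourier transform vanishes off $S$. A set $\Lambda$ is a Riesz spectrum for $S$ exactly when $f\mapsto f|_\Lambda$ is an isomorphism of $PW_S$ onto $\ell^2(\Lambda)$, that is, when $\Lambda$ is a set of both stable sampling and interpolation. After a dilation, Theorem~\ref{thm:main} reads as follows.

\begin{theorem}
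Let $b_1,\ldots,b_n>0$ have sum $B$. Consider finitely many pairs $(J,S)$, where $S\subseteq[-\frac B2,\frac B2]$ is a finite union of intervals of measure $b_J$. The lattice $\frac1B\Z$ can be partitioned into sets $\Lambda_j$ of Beurling density $b_j$ so that, for each pair, $\Lambda_J$ is a set of stable sampling and of interpolation for $PW_S$.
\end{theorem}

To obtain the densities, add for each $j$ a pair consisting of $\{j\}$ and an interval of length $b_j$, and apply \cite{Lan}. In particular, if a frequency band is divided into finitely many channels, its Nyquist samples can be shared among the channels once and for all. Whichever channels are in use, their own samples then determine the signal stably and without redundancy.

\section{Appendix: proof of Lemma~\ref{lem:lift}}

We use the following fact. Over a field of characteristic $p$, a polynomial of degree less than $p$ that has at most $N$ terms and is divisible by $(w-1)^N$ is zero. Indeed, apply $(w\frac d{dw})^j$ for $0\le j<N$ and evaluate at $w=1$. This gives a Vandermonde system whose nodes, the exponents, are distinct modulo $p$.

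Let $p\equiv1\pmod Q$ be a prime that does not divide the norm of $\det F_Q[K,R]\in\Z[e(1/Q)]$. Put $\omega=e(1/(pQ))$. Let $\mathcal O$ be the localization of $\Z[\omega]$ at a prime ideal above $p$. It is a discrete valuation ring whose residue field $\mathbb F$ has characteristic $p$. Let $\zeta\in\mathbb F$ be the image of $\omega$. From $(\zeta^Q-1)^p=0$ we get $\zeta^Q=1$, and so $\zeta^p=\zeta$. Thus $\zeta$ is also the image of $e(1/Q)=\omega^p$. It follows that $z^Q-1=\prod_{r\in\Z_Q}(z-\zeta^r)$ and that $(\zeta^{kr})_{k\in K,\,r\in R}$ is invertible over $\mathbb F$.

Suppose that the square matrix $F_{pQ}[K^*,R^*]$ is singular. Then some polynomial $\sum_{k\in K^*}c_kz^k$, with exponents in $[0,pQ)$, vanishes at $\omega^r$ for all $r\in R^*$. We may scale it to have coefficients in $\mathcal O$ and nonzero image $P\in\mathbb F[z]$. It is divisible in $\mathcal O[z]$ by the monic polynomial $\prod_{r\in R^*}(z-\omega^r)$. Hence
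\[
P(z)=(z^Q-1)^m\,g(z),\qquad g(\zeta^r)=0\quad(r\in R).
\]
Write $P(z)=\sum_{k=0}^{Q-1}z^kP_k(z^Q)$ and $g(z)=\sum_{k=0}^{Q-1}z^kg_k(z^Q)$. Then $P_k(w)=(w-1)^mg_k(w)$ has degree less than $p$ and at most $m+\chi_K(k)$ terms. By the fact above, $g_k=0$ for $k\notin K$. Therefore $\sum_{k\in K}\zeta^{kr}g_k(1)=0$ for $r\in R$, which forces $g_k(1)=0$ for $k\in K$. Now $(w-1)^{m+1}$ divides every $P_k$, so $P=0$. This is a contradiction. \hfill$\Box$

\end{document}
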